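\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}

\title{\bf Ranks and Symmetric Ranks \\ of General Sums of Powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study Comon's conjecture for general symmetric tensors of given symmetric rank. We show that a sum of $r$ general cubes in $n$ variables has tensor rank $r$ whenever $r \leq n^2/20 - n$, and that it has no other decomposition into $r$ rank one tensors, symmetric or not. Asymptotically this covers three tenths of all ranks up to the generic rank. Earlier results required $r$ to be at most linear in $n$. For tensors of any fixed order $d \geq 3$, we prove the same statement for $r$ up to a constant multiple of $n^{d-1}$. The exponent is optimal, and replaces the exponent $\lfloor d/2 \rfloor$ obtained from flattenings. The results also hold over the real numbers. For tuples of at least $2n+1$ symmetric $n \times n$ matrices, our method reaches the expected generic rank.
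\end{abstract}

\section{Introduction}

A sum of $r$ cubes is a homogeneous polynomial
$$ f = l_1^3 + l_2^3 + \cdots + l_r^3 ,$$
where the $l_i$ are linear forms in $n$ variables. Collecting the coefficients of $l_i$ in a vector $v_i \in \C^n$ turns $f$ into the symmetric $n \times n \times n$ tensor $\sum_i v_i \otimes v_i \otimes v_i$. In the same way, a sum of $d$th powers gives a symmetric tensor of order $d$,
\begin{equation}\label{waring}
T = v_1^{\otimes d} + v_2^{\otimes d} + \cdots + v_r^{\otimes d} .
\end{equation}
The least number of terms in such an expression for $T$ is its {\em symmetric rank}, or Waring rank. We can also disregard the symmetry, and write
\begin{equation}\label{cp}
T = \sum_{i=1}^t a_{i1} \otimes a_{i2} \otimes \cdots \otimes a_{id}, \qquad a_{ij} \in \C^n \setminus \{0\} .
\end{equation}
We call~\eqref{cp} a {\em decomposition} of $T$ of length $t$. The least possible length is the {\em rank} of $T$. Two decompositions are considered equal if they have the same rank one terms, up to order.

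By a {\em general sum of $r$ powers} we mean a tensor~\eqref{waring} for which $(v_1, \ldots, v_r)$ lies in a suitable non-empty Zariski open subset of $(\C^n)^r$. The symmetric decompositions of these tensors are well understood. By the Alexander-Hirschowitz Theorem~\cite{AH}, the generic symmetric rank in order $d \geq 3$ is $\lceil \binom{n+d-1}{d}/n \rceil$, with four exceptions. For cubics this is about $n^2/6$. Below the generic rank, a general sum of $r$ powers has just one symmetric decomposition of length $r$, apart from a short list of exceptions~\cite{COV}. Much less is known about their non-symmetric decompositions. The next two examples show how such decompositions arise for special tensors.

\begin{example}[The cubic $3x_1^2 x_2$]
This cubic has rank three and symmetric rank three. One of its shortest decompositions is
$e_1 \otimes e_1 \otimes e_2 + e_1 \otimes e_2 \otimes e_1 + e_2 \otimes e_1 \otimes e_1$,
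in which no term is symmetric.
\end{example}

\begin{example}[Two orthonormal bases]\label{bases}
Let $v_1, \ldots, v_n$ and $v_{n+1}, \ldots, v_{2n}$ be orthonormal bases of $\R^n$. They can be chosen so that any $n$ of the $2n$ vectors are linearly independent. For each basis, the matrices $v_i \otimes v_i$ sum to the identity. We use this relation to eliminate one of the $2n$ matrices from $\sum_i (v_i \otimes v_i) \otimes v_i$. Hence this sum of $2n$ cubes has rank at most $2n-1$.
\end{example}

Comon's conjecture~\cite{CGLM} asserts that the rank and symmetric rank of a symmetric tensor are equal. Seigal proved it for all cubic surfaces, and for all cubics of symmetric rank at most seven~\cite{Se}. It is false in general. The first proposed counter-example~\cite{Sh} had a gap~\cite{Dr}, but its method led to others, including a tensor of size $27 \times 27 \times 27$ found by Lovitz; see~\cite{Lo} and the references there. These tensors are very special. The question of whether the conjecture holds for general tensors goes back to~\cite{CGLM}, and a positive answer is predicted in~\cite{CMM}. It is the version that matters when the vectors $v_i$ are random, or come from data.

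A general sum of $r$ powers is known to have rank $r$ when $r \leq n$~\cite{CGLM}. For cubics, Kruskal's theorem~\cite{K} extends this to $r \leq (3n-2)/2$. For fixed $d$, flattenings and reshaped versions of Kruskal's theorem give ranges of order $n^{\lfloor d/2 \rfloor}$~\cite{BBCG,CMM,COV2}, while the generic rank has order $n^{d-1}$. There is a reason why the known results stop there: no lower bound obtained from the rank of a matrix that depends linearly on the tensor can exceed $2^d n^{\lfloor d/2 \rfloor}$~\cite{EGOW}. A direct parameter count does apply to larger $r$, but it only shows that the rank is at least $r/d$. Recently, Li proved that a general cubic cannot be shortened using terms of the special form $a \otimes a \otimes b$~\cite{Li}. Arbitrary rank one terms are left open there.

\bigskip

In this article, we prove the generic version of Comon's conjecture for a positive proportion of all ranks. We begin with cubics.

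\begin{theorem}\label{cubics}
Let $1 \leq r \leq n^2/20 - n$. A general sum of $r$ cubes in $n$ variables has rank $r$ and symmetric rank $r$, and~\eqref{waring} is its only decomposition of length $r$.
\end{theorem}

For instance, when $n = 1000$ the generic symmetric rank is $167167$. Kruskal's theorem applies for $r \leq 1499$, and Theorem~\ref{cubics} applies for $r \leq 49000$. Example~\ref{bases} shows that it would not suffice to assume that the vectors $v_i$ are in general linear position.

The result extends to tensors of all orders.

\begin{theorem}\label{allorders}
Let $d \geq 3$ and $1 \leq r \leq \frac{1}{d} \lfloor n/d \rfloor^{d-1} - n$. A general sum of $r$ powers of degree $d$ in $n$ variables has rank $r$ and symmetric rank $r$, and~\eqref{waring} is its only decomposition of length $r$.
\end{theorem}

For fixed $d$, the ratio of this bound to the generic symmetric rank tends to $d!/d^d$ as $n$ grows. So the range is optimal up to a factor that depends only on $d$. Both theorems have real versions.

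\begin{corollary}\label{real}
Let $d,n,r$ be as in Theorem~\ref{cubics} or Theorem~\ref{allorders}. For all $(v_1, \ldots, v_r)$ outside a proper algebraic subset of $(\R^n)^r$, and all choices of signs, the tensor $\sum_i \pm v_i^{\otimes d}$ has real rank $r$ and real symmetric rank $r$. It has only one decomposition of length $r$.
\end{corollary}

We also consider tuples of $m$ symmetric $n \times n$ matrices, that is, tensors in $S^2(\C^n) \otimes \C^m$. The {\em partially symmetric rank} of such a tensor is the length of its shortest decomposition into terms $a \otimes a \otimes w$. These decompositions are known in applications as INDSCAL~\cite{DD}. Rank and partially symmetric rank agree when $m = 2$~\cite{BL}. Each term $a \otimes a \otimes w$ has $n+m-1$ parameters. For large $m$, we show that arbitrary rank one terms cannot do better.

\begin{theorem}\label{partial}
Let $m \geq 2n+1$. For every $r$, the tensors of rank at most $r$ in $S^2(\C^n) \otimes \C^m$ form a set of dimension at most $r(n+m-1)$.
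\end{theorem}

It follows that rank and partially symmetric rank agree generically on each secant variety of the expected dimension, up to and including the expected generic rank. See Corollary~\ref{partialcor}.

\bigskip

The idea of the proofs is as follows. We divide the variables into groups and keep one block of $T$, in which only the first two indices range over the same group. Suppose the first two factors of some rank one terms differ. The skew-symmetric parts of these terms have to cancel, and this imposes linear conditions on the last factors. We show that more parameters are lost in this way than are gained by allowing the first two factors to differ. The decomposition then has too few parameters to account for a general block. We make no genericity assumption on the competing decomposition.

The rest of this article is organized as follows. In Section~\ref{oneterm} we bound the number of parameters in a single rank one term. In Section~\ref{partialsec} we bound the number of parameters in a decomposition, and prove Theorem~\ref{partial}. We prove Theorem~\ref{cubics}, Theorem~\ref{allorders} and Corollary~\ref{real} in Section~\ref{powers}.

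\section{Parameters of rank one terms}\label{oneterm}

In this section we study a rank one tensor whose skew-symmetric part lies in a given linear space. We show that, if the space is small, the tensor has few more parameters than one whose first two factors are equal.

\subsection{Transcendence degree}

We count parameters using transcendence degree, as is also done in~\cite{Li}. Let $F$ be a subfield of $\C$, and let $x$ be a finite list of complex vectors or tensors. We write $F(x)$ for the field generated over $F$ by their entries, and $\tau(x \mid F)$ for its transcendence degree over $F$. We abbreviate $\tau(x \mid \Q)$ to $\tau(x)$. We use three standard facts.

\begin{enumerate}
\item[(T1)] We have $\tau(x,y \mid F) = \tau(x \mid F) + \tau(y \mid F(x)) \leq \tau(x \mid F) + \tau(y \mid F)$.
\item[(T2)] The smallest Zariski closed set that is defined over $F$ and contains $x$ has dimension $\tau(x \mid F)$. It is irreducible if $F$ is algebraically closed. In particular, a point of an $s$-dimensional affine subspace defined over $F$ has $\tau(x \mid F) \leq s$.
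\item[(T3)] A non-empty constructible set $Z$ defined over $\Q$ contains a point $x$ with $\tau(x) = \dim Z$.
\end{enumerate}

We also write $\ell(x \mid F)$ for the dimension of the $F$-linear span in $\C$ of the entries of a tensor $x$. Expanding the entries in a basis of this span shows that $\ell(x \mid F)$ is the least dimension of a linear space that is defined over $F$ and contains $x$.

A vector is {\em normalized} if its first coordinate is one.

\subsection{Pairs of vectors}

\begin{lemma}\label{pairs}
Let $a, b \in \C^k$ be normalized vectors with $\tau(a \mid F) \geq \tau(b \mid F)$. Set $\kappa = \tau(a \mid F) + 1$ and $u = \tau(b \mid F(a))$. Then $u \leq \kappa - 1$ and
$$ \ell(a \wedge b \mid F) \; \geq \; \frac{u(2\kappa - u - 1)}{2} \; \geq \; \frac{u \kappa}{2} .$$
\end{lemma}

\begin{proof}
We have $u \leq \tau(b \mid F) \leq \kappa - 1$, which also gives the second displayed inequality. Replacing $F$ by its algebraic closure in $\C$ does not change $\kappa$ or $u$, and does not increase $\ell(a \wedge b \mid F)$. So we assume that $F$ is algebraically closed.

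Let $\Lambda \subseteq \bigwedge^2 \C^k$ be a linear space of dimension $\ell(a \wedge b \mid F)$ that is defined over $F$ and contains $a \wedge b$. For $x \in \C^k$, consider
$$ B(x) = \{ y \in \C^k : x \wedge y \in \Lambda \} .$$
This linear space contains $x$. It is the kernel of a matrix whose entries are linear forms in $x$ with coefficients in $F$. The normalized vectors in $B(a)$ form an affine space of dimension $\dim B(a) - 1$, which is defined over $F(a)$ and contains $b$. Hence $\dim B(a) \geq u+1$, by (T2).

Let $X$ be the smallest closed set that is defined over $F$ and contains $a$. It is irreducible of dimension $\kappa - 1$. It consists of normalized vectors, so it is not contained in any linear space of dimension less than $\kappa$. The condition $\dim B(x) \geq u+1$ is closed and defined over $F$. Therefore it holds at every $x \in X$.

We choose points $x_\kappa, x_{\kappa-1}, \ldots, x_1$ of $X$, in this order. When choosing $x_i$, we avoid all of the spaces
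$$ \langle x_{i+1}, \ldots, x_\kappa \rangle \qquad \text{and} \qquad B(x_j) + \langle x_{i+1}, \ldots, x_{j-1} \rangle \quad \text{for } i < j \leq \kappa $$
that have dimension less than $\kappa$. This is possible because $X$ is irreducible. The resulting points are linearly independent. Set $A_j = \langle x_1, \ldots, x_j \rangle$ and $A_0 = 0$. If we add $x_{j-1}, \ldots, x_1$ to $B(x_j)$ one at a time, each addition raises the dimension as long as it is less than $\kappa$. Hence
$$ \dim ( B(x_j) + A_{j-1} ) \geq \min ( u + j, \kappa ) .$$

The spaces $x_j \wedge B(x_j)$ are contained in $\Lambda$. The projection $\bigwedge^2 \C^k \to \bigwedge^2 (\C^k / A_{j-1})$ sends $x_i \wedge B(x_i)$ to zero for all $i < j$. Since $x_j \in B(x_j)$ and $x_j \notin A_{j-1}$, it sends $x_j \wedge B(x_j)$ onto a space of dimension
$$ \dim ( B(x_j) + A_{j-1} ) - j \geq \min (u, \kappa - j) .$$
Summing over $j$ gives
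$$ \dim \Lambda \geq \sum_{j=1}^{\kappa} \min(u, \kappa - j) = u(\kappa - u) + \frac{u(u-1)}{2} = \frac{u(2\kappa - u - 1)}{2} . \qedhere $$
\end{proof}

\begin{example}
The first bound in Lemma~\ref{pairs} is attained. Let $U \subset \C^k$ be the span of the last $u$ basis vectors, where $u < k$. Take $a$ normalized and $b - a \in U$, with the $k-1+u$ free coordinates algebraically independent over $F$. Then $\kappa = k$, and $a \wedge b$ lies in the space $U \wedge \C^k$, of dimension $u(2k-u-1)/2$.
\end{example}

\subsection{Terms with more factors}

We now allow $e \geq 0$ further factors. Let $a, b, c_1, \ldots, c_e \in \C^k$ be normalized. If $a = b$, these vectors have at most $(e+1)(k-1)$ parameters. We define their {\em excess} over $F$ to be
$$ g = \tau(a,b,c_1, \ldots, c_e \mid F) - (e+1)(k-1) .$$

\begin{lemma}\label{excess}
Suppose that $(a \wedge b) \otimes c_1 \otimes \cdots \otimes c_e$ lies in a linear space of dimension $\sigma$ defined over $F$. Then $g \leq 2\sigma / k^{e+1}$. If $e = 0$ and $\sigma < k^2/8$, then $g \leq 4\sigma/(3k)$.
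\end{lemma}

\begin{proof}
The statement is symmetric in $a$ and $b$, so we assume $\tau(a \mid F) \geq \tau(b \mid F)$. Define $\kappa$ and $u$ as in Lemma~\ref{pairs}. For $1 \leq j \leq e$, set
$$ F_j = F(a,b,c_1, \ldots, c_{j-1}), \qquad \kappa_j = \tau(c_j \mid F_j) + 1 .$$
The numbers $\kappa, \kappa_1, \ldots, \kappa_e$ lie between $1$ and $k$. By (T1),
$$ g = u - \delta, \qquad \text{where} \qquad \delta = (k - \kappa) + \sum_{j=1}^e (k - \kappa_j) \geq 0 .$$

The vector $c_j$ has $\kappa_j$ entries that are linearly independent over $F_j$: its first entry, and $\kappa_j - 1$ algebraically independent ones. The entries of $(a \wedge b) \otimes c_1 \otimes \cdots \otimes c_{j-1}$ lie in $F_j$. Hence taking the tensor product with $c_j$ multiplies $\ell( \, \cdot \mid F)$ by at least $\kappa_j$. Together with Lemma~\ref{pairs}, this gives
$$ 2 \sigma \geq u \, \kappa \, \kappa_1 \cdots \kappa_e \geq u \, k^{e+1} \left( 1 - \frac{\delta}{k} \right) \geq k^{e+1} (u - \delta) .$$
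The second inequality uses $\prod_j (1 - z_j) \geq 1 - \sum_j z_j$ for $z_j \in [0,1]$, and the third uses $u \leq k$. This proves the first bound.

Now let $e = 0$ and $\sigma < k^2/8$. We may assume $g \geq 1$. We substitute $\kappa = k - \delta$ and $u = g + \delta$ into Lemma~\ref{pairs} to obtain
$$ 0 \leq \delta \leq \frac{k - g - 1}{2}, \qquad \sigma \geq \phi(\delta) := \frac{(g + \delta)(2k - g - 1 - 3\delta)}{2} .$$
The function $\phi$ is concave, so $\sigma$ is at least its value at one of the two ends of the interval. The value at the right end is $((k+g)^2 - 1)/8 \geq k^2/8 > \sigma$. Hence $\sigma \geq \phi(0) = g(2k - g - 1)/2$. The first bound gives $g < k/4$, so $g + 1 \leq 2g < k/2$. Therefore $\sigma \geq 3gk/4$.
\end{proof}

\section{Ranks of partially symmetric tensors}\label{partialsec}

In this section we work in the space
$$ L = S^2(\C^k) \otimes (\C^k)^{\otimes e} \otimes \C^m $$
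of tensors of order $e+3$ that are symmetric in their first two indices. A {\em partially symmetric term} is a tensor $a \otimes a \otimes c_1 \otimes \cdots \otimes c_e \otimes w$. These terms form an irreducible cone in $L$. The dimensions of $L$ and of the cone are
$$ N = \binom{k+1}{2} k^e m \qquad \text{and} \qquad D = (e+1)(k-1) + m .$$

\subsection{Decompositions that break the symmetry}

The following proposition is the main step towards all of our results.

\begin{proposition}\label{count}
Assume that one of the following holds:
\begin{enumerate}
\item[{\rm (a)}] $m \geq k + 2r/k^{e+1}$,
\item[{\rm (b)}] $e = 0$, $r \leq 3k^2/8$ and $m \geq k + 4r/(3k)$.
\end{enumerate}
If $T \in L$ has a decomposition of length at most $r$ in which some term is not partially symmetric, then $\tau(T) < rD$.
\end{proposition}

\begin{proof}
Write the decomposition as
$$ T = \sum_{i=1}^t q_i \otimes w_i, \qquad q_i = a_i \otimes b_i \otimes c_{i1} \otimes \cdots \otimes c_{ie}, \qquad t \leq r .$$
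We apply one matrix from $GL_k(\Q)$ to all of the factors $\C^k$, chosen so that each of the vectors $a_i, b_i, c_{ij}$ has non-zero first coordinate. This preserves $L$ and $\tau(T)$. We then move scalars into $w_i$, so that all of these vectors are normalized. Let $z_i$ denote the list $(a_i, b_i, c_{i1}, \ldots, c_{ie})$, and let $z = (z_1, \ldots, z_t)$.

Skew-symmetrizing $q_i$ in its first two indices gives
$$ \omega_i = (a_i \wedge b_i) \otimes c_{i1} \otimes \cdots \otimes c_{ie} .$$
Let $\sigma$ be the dimension of the span of $\omega_1, \ldots, \omega_t$. Some term is not partially symmetric, so $\sigma \geq 1$.

We first count the parameters of $T$ that remain once $z$ is known. Let $K$ be the kernel of skew-symmetrization on the span of $q_1, \ldots, q_t$. It is defined over $\Q(z)$ and has dimension at most $t - \sigma$. Fixing the last index of $T$ gives $m$ slices. Each slice is a linear combination of the $q_i$, and is symmetric in its first two indices. So each slice lies in $K$. By (T1) and (T2),
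\begin{equation}\label{loss}
\tau(T) \leq \tau(z) + m(t - \sigma) .
\end{equation}

Next we bound $\tau(z)$. Reorder the terms so that $\omega_1, \ldots, \omega_\sigma$ are linearly independent, and let $F = \Q(z_1, \ldots, z_\sigma)$. This field has transcendence degree at most $\sigma(e+2)(k-1)$. The span of $\omega_1, \ldots, \omega_\sigma$ is defined over $F$ and contains every $\omega_i$. Hence Lemma~\ref{excess} applies to each $z_i$. Let $g_i$ be the excess of $z_i$ over $F$, and set $G = \sum_{i > \sigma} g_i$. By (T1),
\begin{equation}\label{gain}
\tau(z) \leq \sigma(e+2)(k-1) + (t - \sigma)(e+1)(k-1) + G .
\end{equation}
Combining~\eqref{loss} and~\eqref{gain} gives
$$ \tau(T) \leq tD - \sigma(m - k + 1) + G .$$
It suffices to show that $G \leq \sigma(m-k)$, since then $\tau(T) \leq rD - \sigma$.

In case (a), the first bound of Lemma~\ref{excess} gives $G \leq 2 \sigma r / k^{e+1} \leq \sigma(m-k)$.

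In case (b), we show that $G \leq 4 \sigma r/(3k)$, which is at most $\sigma(m-k)$. If $\sigma < k^2/8$, this follows from the second bound of Lemma~\ref{excess}. Otherwise $\sigma \geq k^2/8 \geq r/3$. Then $G$ has at most $2r/3$ summands, and each is at most $2\sigma/k$ by the first bound.
\end{proof}

\subsection{Sums of partially symmetric terms}

We will compare Proposition~\ref{count} with the dimension of the secant varieties of the cone of partially symmetric terms. The next result is due to Blomenhofer and Casarotti~\cite{BC}, who prove it for any invariant irreducible cone in an irreducible representation. We recall their argument for completeness.

\begin{theorem}[\cite{BC}]\label{nondefective}
If $1 \leq r \leq N/D - D$, the sums of $r$ partially symmetric terms form a set of dimension $rD$.
\end{theorem}

\begin{proof}
Let $P_0, P_1, P_2, \ldots$ be the tangent spaces to the cone at general points. Each has dimension $D$. By Terracini's Lemma, we have to show that the sum $P_1 + \cdots + P_r$ is direct. The numbers $\alpha_j = \dim ( P_0 \cap (P_1 + \cdots + P_j))$ are non-decreasing and at most $D$.

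Suppose $0 < \alpha_j = \alpha_{j+1}$. Then the intersection $P_0 \cap (P_1 + \cdots + P_j)$ is unchanged if we add a general tangent space to the sum and then remove one of the original summands. Repeating this $j$ times, we see that a non-zero vector of the intersection lies in the sum of the tangent spaces at a general $j$-tuple of points. The vectors with this property form a linear subspace of $L$ that is invariant under $(GL_k)^{e+1} \times GL_m$. Since $L$ is an irreducible representation, the subspace is all of $L$. Hence $j$ general tangent spaces span $L$, and $N \leq jD$.

If the sum $P_1 + \cdots + P_r$ is not direct, then $\alpha_{r-1} \geq 1$. So $0 < \alpha_j = \alpha_{j+1}$ for some $j \leq r + D - 2$. This gives $N \leq (r + D - 2)D$, contrary to the bound on $r$.
\end{proof}

\subsection{Tuples of symmetric matrices}

In this subsection we take $e = 0$ and $k = n$, so that $N = m \binom{n+1}{2}$ and $D = n+m-1$.

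\begin{proof}[Proof of Theorem~\ref{partial}]
If $r \geq \binom{n+1}{2}$ then $rD \geq N$, and there is nothing to prove. Otherwise $n + 2r/n \leq 2n+1 \leq m$, so condition (a) of Proposition~\ref{count} holds. The tensors of rank at most $r$ in $L$ form a constructible set defined over $\Q$. Let $T$ be one of them. If $T$ is a sum of at most $r$ partially symmetric terms, then $\tau(T) \leq rD$ by (T2). If not, then $\tau(T) < rD$ by Proposition~\ref{count}. The theorem follows from (T3).
\end{proof}

\begin{corollary}\label{partialcor}
Let $m \geq 2n+1$. A general tensor in $S^2(\C^n) \otimes \C^m$ has rank at least $\lceil N/D \rceil$. Suppose that $1 \leq r \leq \lceil N/D \rceil$, and that the sums of $r$ partially symmetric terms form a set of the expected dimension $\min(rD, N)$. Then a general such sum has rank $r$ and partially symmetric rank $r$. In particular, this holds for all $r \leq N/D - D$.
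\end{corollary}

\begin{proof}
For $r \leq \lceil N/D \rceil$, Theorem~\ref{partial} shows that the tensors of rank less than $r$ form a set of dimension at most $(r-1)D < \min(rD,N)$. This gives the first two statements. The last one follows from Theorem~\ref{nondefective}.
\end{proof}

\section{Ranks of sums of powers}\label{powers}

We now return to symmetric tensors. We show that all short decompositions of a general sum of powers are symmetric, and then apply the following result of Chiantini, Ottaviani and Vannieuwenhoven.

\begin{theorem}[{\cite[Theorem 1.1]{COV}}]\label{identifiable}
Let $d \geq 3$ and $r < \binom{n+d-1}{d}/n$, and assume that $(d,n,r)$ is not one of $(6,3,9)$, $(4,4,8)$, $(3,6,9)$. Then a general sum of $r$ powers of degree $d$ in $n$ variables has symmetric rank $r$, and has only one decomposition into $r$ symmetric terms.
\end{theorem}

\subsection{Restriction to a block}

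\begin{proposition}\label{block}
Let $d \geq 3$ and $e = d-3$. Let $k \geq 2$ and $m \geq 1$ satisfy $(e+1)k + m \leq n$, and define $N$ and $D$ from $k,e,m$ as at the start of Section~\ref{partialsec}. Assume that $1 \leq r \leq N/D - D$, and that condition {\rm (a)} or {\rm (b)} of Proposition~\ref{count} holds. Then, for a general sum of $r$ powers of degree $d$ in $n$ variables, every decomposition of length at most $r$ consists of symmetric terms.
\end{proposition}

\begin{proof}
Let $Z \subseteq (\C^n)^r$ be the set of $(v_1, \ldots, v_r)$ for which $T = \sum_i v_i^{\otimes d}$ has a decomposition of length at most $r$ with a non-symmetric term. By Chevalley's Theorem, $Z$ is constructible and defined over $\Q$. We have to show that it is not dense. Suppose it is. By (T3), it contains a point whose $rn$ coordinates are algebraically independent over $\Q$. Fix this point, and a decomposition of $T$ with a non-symmetric term $y_1 \otimes \cdots \otimes y_d$.

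Two of the vectors $y_j$ are linearly independent. Permuting the $d$ factors in all terms of the decomposition does not change $T$, so we may assume that these are $y_1$ and $y_2$.

Choose $e+2$ disjoint sets of coordinates of $\C^n$, the first $e+1$ of size $k$ and the last of size $m$. Denote the projections onto them by $\pi_0, \pi_1, \ldots, \pi_{e+1}$. The map
$$ \Pi = \pi_0 \otimes \pi_0 \otimes \pi_1 \otimes \cdots \otimes \pi_{e+1} $$
sends symmetric tensors of order $d$ into $L$. The group $GL_n(\Q)$ is Zariski dense in $GL_n(\C)$, and its action preserves the algebraic independence of the coordinates of the $v_i$. After acting by a suitable element, we may therefore assume that $\pi_0 y_1$ and $\pi_0 y_2$ are linearly independent, and that $\Pi(y_1 \otimes \cdots \otimes y_d) \neq 0$.

We apply $\Pi$ to the decomposition, and discard any terms that become zero. This gives a decomposition of $\Pi(T)$ of length at most $r$, with a term that is not partially symmetric. Hence $\tau(\Pi(T)) < rD$, by Proposition~\ref{count}.

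On the other hand,
$$ \Pi(T) = \sum_{i=1}^r \pi_0 v_i \otimes \pi_0 v_i \otimes \pi_1 v_i \otimes \cdots \otimes \pi_{e+1} v_i .$$
The sets of coordinates are disjoint, so the entries of all of the vectors $\pi_j v_i$ are algebraically independent over $\Q$. Consequently, a rational polynomial that vanishes at $\Pi(T)$ vanishes on every sum of $r$ partially symmetric terms. Theorem~\ref{nondefective} and (T2) give $\tau(\Pi(T)) = rD$, a contradiction.
\end{proof}

\subsection{Proof of rank results}

It remains to choose the size of the block.

\begin{proof}[Proof of Theorem~\ref{cubics}]
Since $r \geq 1$, we have $n \geq 21$. We take
$$ e = 0, \qquad k = \lceil 5n/12 \rceil, \qquad m = n - k .$$
Then $5n/12 \leq k \leq (5n+11)/12 \leq 2n/3$ and $D = n-1$. The function $x^2(n-x)$ is increasing for $0 \leq x \leq 2n/3$. Hence
$$ \frac{N}{D} \geq \frac{k^2(n-k)}{2n} \geq \frac{175}{3456} \, n^2 \geq \frac{n^2}{20} ,$$
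and $r \leq N/D - D$. We check condition (b) of Proposition~\ref{count}. We have $r \leq n^2/20 \leq \frac{36}{125} k^2 \leq \frac38 k^2$, and
$$ \frac{4r}{3k} \leq \frac{16}{5n} \left( \frac{n^2}{20} - n \right) = \frac{4n}{25} - \frac{16}{5} \leq \frac{n - 11}{6} \leq n - 2k = m - k .$$
By Proposition~\ref{block}, every decomposition of length at most $r$ of a general sum of $r$ cubes is symmetric. Since $n \geq 21$ and $r < n^2/6$, Theorem~\ref{identifiable} shows that the only such decomposition is~\eqref{waring}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{allorders}]
We take
$$ e = d-3, \qquad k = \lfloor n/d \rfloor, \qquad m = 2k ,$$
so that $(e+1)k + m = dk \leq n$. Since $r \geq 1$, we have $k \geq 2$, and $n \geq 7$. The dimensions satisfy $N \geq k^d$ and $D \leq dk \leq n$. Hence
$$ r \leq \frac{k^{d-1}}{d} - n \leq \frac{N}{D} - D .$$
Condition (a) of Proposition~\ref{count} holds because $2r/k^{d-2} \leq 2k/d \leq m - k$. So Proposition~\ref{block} applies. Finally, $r < n^{d-1}/d! \leq \binom{n+d-1}{d}/n$, and we conclude using Theorem~\ref{identifiable}.
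\end{proof}

\begin{proof}[Proof of Corollary~\ref{real}]
Let $h$ be a non-zero polynomial on $(\C^n)^r$ such that the conclusion of the relevant theorem holds wherever $h \neq 0$. For each choice of signs, pick $\zeta_i \in \C$ with $\zeta_i^d$ equal to the $i$th sign. The tensor is then $\sum_i (\zeta_i v_i)^{\otimes d}$. The equation $h(\zeta_1 v_1, \ldots, \zeta_r v_r) = 0$ defines a proper algebraic subset of $(\R^n)^r$. Outside the union of these $2^r$ subsets, the tensor has complex rank $r$ and only one complex decomposition of length $r$. Its real rank and real symmetric rank lie between its complex rank and $r$.
\end{proof}

The results in this section do not settle Comon's conjecture for a general form, whose symmetric rank is the generic rank. They also make no claim about border rank, since the proof of Proposition~\ref{count} starts from an exact decomposition.

We end with two questions. The first is whether a general sum of $r$ cubes has rank $r$ in the remaining range, from about $n^2/20$ to about $n^2/6$. Asymptotically, a block $S^2(\C^k) \otimes \C^{n-k}$ contains at most four ninths of the coefficients of a cubic. So an argument that uses only one such block cannot go beyond about $2n^2/27$. The second question is how far the hypothesis $m \geq 2n+1$ in Theorem~\ref{partial} can be weakened. By the proof of Proposition~\ref{block}, extending Proposition~\ref{count} to smaller ratios $m/k$ would enlarge the range of Theorem~\ref{cubics}.

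\end{document}
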